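\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Least-Fluence Control of Banded Random Matrix Systems\\ at Any Band Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analytic control field of Takami and Fujisaki for a banded random matrix (BRM) interaction [arXiv:0707.2624] diverges when the band width $\Delta_0$ falls below the energy widths $\Delta_c,\Delta_d$ of the initial and target states. We prove that the control problem itself has no such threshold. For many levels and a long control time $T$, the least fluence among all fields is given, at every band width, by a convex variational problem, and we construct asymptotically optimal fields. Below the former threshold the least fluence is of order $(\Delta_c+\Delta_d)/(\Delta_0T)$, however far apart the two states lie in energy. The sharp narrow-band constant is found for separated states. The optimal fields use a few unusually large matrix elements. Without them, an explicit pulse sequence still succeeds at a cost of order $\Delta_0^{-2}$, which is optimal for bounded elements and states of different mean energy.
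\end{abstract}

\section{Introduction}

Steering a quantum state with a weak shaped pulse is a basic task in molecular physics and in quantum information processing. In a highly excited system, the initial state and the target are both superpositions of a great many levels, and numerical optimal control \cite{ZBR} gives fields that are hard to interpret. It is then natural to look for the optimal field, and for its cost, in a random matrix model.

For a fully random interaction, Takami and Fujisaki found an analytic field that drives a Rabi rotation between the two states \cite{TF1}. A more realistic interaction connects only levels within a band. They treated this case by dividing each Fourier component of the field by the variance of the corresponding matrix element \cite{TF2,TF3}. Their derivation and numerical tests indicated that control succeeds only when the band is wider than both states. To our knowledge, this has remained the best result for the model. Other quantitative results concern different settings. Minimum-energy transfer with independently controlled couplings has been studied for finite systems \cite{BCG,BC}, and time-optimal transfer under a quadratic constraint for long chains \cite{SCG}. Control times with unbounded fields have been estimated for unitarily invariant interactions \cite{CM1,CM2}. Large matrix elements give a logarithmic gain in \cite{CM2}, and their connectivity also governs energy absorption in sparse banded matrices \cite{SKC}.

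In this paper, we determine the least fluence for the BRM model at an arbitrary band width. The two Rabi amplitudes are allowed to depend on the energy, and a small set of strongly coupled levels is added as a reservoir. We prove that no field does better than the resulting ones (Theorem~\ref{main}). The optimum is then evaluated analytically (Theorems~\ref{nothr} and \ref{narrow}), and the role of the large elements is isolated (Theorem~\ref{ladder}).

\section{The Analytic Field and Its Threshold}

We put $\hbar=1$ and consider $H_0+\varepsilon(t)V$, where $H_0$ has eigenvalues $E_1,\dots,E_N$. In the eigenbasis of $H_0$,
\begin{equation}
V_{jk}=\sqrt{K(w_{jk})}\,g_{jk},\qquad K(x)=e^{-x^2/\Delta_0^2},\qquad w_{jk}=E_j-E_k .
\end{equation}
The matrix $g$ is drawn from the Gaussian orthogonal or unitary ensemble, with $\E|g_{jk}|^2=1$ for $j\ne k$. In the interaction picture,
\begin{equation}
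\dot\psi=-i\varepsilon(t)V(t)\psi,\qquad V(t)_{jk}=V_{jk}e^{iw_{jk}t},\qquad \psi(0)=c ,
\end{equation}
and the target is a unit vector $d$. We call $T$ times the fluence the \emph{cost} of a field. The least cost of a final overlap $J$ is
\begin{equation}
\A_N(J)=\inf\Big\{T\int_0^T\varepsilon(t)^2dt\ :\ |\langle d|\psi(T)\rangle|\ge J\Big\},
\end{equation}
where the real field $\varepsilon$ may depend on $H_0,V,c,d$ in any way. The limit $N\to\infty$ is taken under the following assumptions.
\begin{itemize}
\item \emph{Levels.} They lie in a closed interval $I$, possibly the whole line. The number of levels in each open subinterval tends to infinity.
\item \emph{Long time.} The smallest distance $\gamma$ between two entries of the list $0,\ (w_{jk})_{j\ne k}$ is positive, and $\gamma T/N^3\to\infty$. This includes taking $T\to\infty$ first, as in \cite{TF2}.
\item \emph{Random phases.} With $p_j=|c_j|^2+|d_j|^2$, we have $\max_jp_j\log N\to0$. There are probability densities $\rho_c,\rho_d$ on $I$ such that, for every interval $B$,
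\begin{equation}\label{states}
\sum_{E_j\in B}|c_j|^2\to\rho_c(B),\qquad
\sum_{E_j\in B}|d_j|^2\to\rho_d(B),\qquad
\sum_{E_j\in B}\bar c_jd_j\to0 .
\end{equation}
\end{itemize}
The levels and states may be random if they are independent of $g$ and these limits hold in probability. By conditioning and passing to subsequences, we treat them as deterministic. Below, $o(1)$ tends to zero in probability. The states of \cite{TF2} have the Gaussian envelopes
\begin{equation}\label{gauss}
\rho_c\propto e^{-(x-E_c)^2/\Delta_c^2},\qquad \rho_d\propto e^{-(x-E_d)^2/\Delta_d^2}.
\end{equation}

The field of \cite{TF2} is
\begin{equation}\label{old}
\varepsilon(t)=\frac{\pi}{T}\sum_{jk}\frac{{\rm Re}\big[\bar c_jV_{jk}d_k\,e^{iw_{jk}t}\big]}{K(w_{jk})}.
\end{equation}
Its cost, averaged over $g$ and the phases, is $\frac{\pi^2}{2}\sum|c_j|^2|d_k|^2/K(w_{jk})$. For the envelopes (\ref{gauss}) on the whole line, the continuum form of this sum is
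\begin{equation}\label{oldcost}
\frac{\pi^2}{2}\frac{\Delta_0}{\sqrt{\Delta_0^2-\Delta_c^2-\Delta_d^2}}
\exp\left[\frac{(E_c-E_d)^2}{\Delta_0^2-\Delta_c^2-\Delta_d^2}\right]
\end{equation}
if $\Delta_0^2>\Delta_c^2+\Delta_d^2$, and is infinite otherwise. Thus the mean cost already diverges somewhat above the threshold $\max(\Delta_c,\Delta_d)$ of \cite{TF2}. Where it is finite, it grows exponentially with the squared separation.

To compare all fields, we need the rotating-wave approximation in both directions. Consider the \emph{reduced equation}
\begin{equation}\label{red}
\dot\phi=X(s)\phi,\qquad X_{jk}=-iV_{jk}u_{jk}(s),\qquad \phi(0)=c,\qquad 0\le s\le1 ,
\end{equation}
where $u$ is Hermitian with zero diagonal. Its cost is $\int_0^1\|u\|_F^2ds$, with $\|\cdot\|_F$ the Frobenius norm. Let $D$ be the diagonal part of $V$. The next lemma is proved in the Appendix.

\begin{lemma}\label{rwa}
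(a) Let $u$ be $C^1$ on a bounded number of pieces, with $\sup_s(\|u\|_F+\|\dot u\|_F)$ bounded in probability. Then the field
\begin{equation}\label{synth}
\varepsilon(t)=\frac1T\sum_{j\ne k}u_{jk}(t/T)\,e^{-iw_{jk}t}
\end{equation}
has the cost of $u$ up to $o(1)$, and $\psi(T)=\phi(1)+o(1)$.

(b) Fix $C_0$. For every field of cost at most $C_0$, there are $|\vartheta|\le\sqrt{C_0}$ and a control $u$ such that $\psi(T)=e^{-i\vartheta D}\phi(1)+o(1)$, and $u$ costs at most $o(1)$ more than the field. The errors are uniform over these fields.
\end{lemma}

\section{Optimal Field for an Arbitrary Band Width}

The field (\ref{old}) is expensive because it couples every component of $c$ directly to every component of $d$. We consider instead states of the form
\begin{equation}
a_1(E_j,s)\,c_j+a_2(E_j,s)\,d_j+b_j(s),
\end{equation}
where the reservoir $b$ occupies only a few levels.

The pair $a=(a_1,a_2)$ belongs to the real Hilbert space $\HH=L^2(\rho_c)\oplus L^2(\rho_d)$. The initial and target states correspond to $\one_c=(1,0)$ and $\one_d=(0,1)$. For $f,f'\in\HH$ and for measures $\sigma,\sigma'$, write
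\[
[f,f']=(f_1f_1'\rho_c+f_2f_2'\rho_d)\,dx,\qquad
K(\sigma,\sigma')=\iint K(x-y)\,\sigma(dx)\,\sigma'(dy).
\]
The signed measure $[f,f']$ has total mass $\langle f,f'\rangle$.

A \emph{path} consists of an absolutely continuous $a:[0,1]\to\HH$ and a measurable family of probability measures $\nu_s\ge[a(s),a(s)]$ on $I$. Here $\nu$ is the energy distribution of the whole state, and $\mu=\nu-[a,a]$ is that of the reservoir. No continuity in time is required of $\nu$. Define
\begin{align}
Q(\lambda)&=K(\nu,[\lambda,\lambda])-K([a,\lambda],[a,\lambda]),\\
L&=\sup_{\lambda\in\HH}\big\{4\langle\lambda,\dot a\rangle-2Q(\lambda)\big\},\\
\A(J)&=\sup_{\delta>0}\ \inf\Big\{\int_0^1L\,ds\ :\ \|a(0)-\one_c\|\le\delta,\ \ \langle\one_d,a(1)\rangle\ge J\Big\}.\label{var}
\end{align}
We put $\A(1)=\lim_{J\uparrow1}\A(J)$.

\begin{theorem}\label{main}
For every $\Delta_0>0$ and $0<J<1$, the value $\A(J)$ is finite and
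\[
\A_N(J)\to\A(J)\quad\text{in probability}.
\]
Fields of the form (\ref{new}) below reach the overlap $J$ at a cost arbitrarily close to $\A(J)$, with probability arbitrarily close to one for large $N$.
\end{theorem}

The kernel $K$ is positive definite. Hence $Q$ is concave in $(a,\nu)$, the Lagrangian $L$ is jointly convex in $(a,\dot a,\nu)$, and (\ref{var}) is a convex problem. This structure is analogous to the dynamical formulation of optimal transport \cite{BB} and its nonlocal versions \cite{SW}, but $\nu$ obeys no continuity equation here.

The Cauchy--Schwarz inequality gives $K([a,\lambda],[a,\lambda])\le K([a,a],[\lambda,\lambda])$. Together with positive definiteness, this yields
\begin{equation}\label{sand}
K(\mu,[\lambda,\lambda])\le Q(\lambda)\le K(\nu,[\lambda,\lambda]),
\qquad\text{and so}\qquad
L\le2\int\frac{d[\dot a,\dot a]}{K*\mu}.
\end{equation}
Let $B\subset I$ be a compact interval and $\kappa=\min_{x,y\in B}K(x-y)>0$. Follow first $a=(1_{B^c}+1_B\cos\theta,\,0)$ and then $a=(1_{B^c},\,\rho_c(B)^{1/2}1_B\sin\theta)$, each for $0\le\theta\le\pi/2$, with the reservoir in $B$. By (\ref{sand}), $L\le2\dot\theta^2/\kappa$. The final overlap approaches one as $B$ grows, so $\A(J)$ is finite for $J<1$. Being convex in $J$, it is continuous on $(0,1)$.

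\subsection{Coarse graining}

Fix $B$ and $0<\eta<1$. Divide $B$ into finitely many intervals $B_m$, called cells, and choose $x_m\in B_m$. Let $\hat x=x_m$ for $x\in B_m$, and assign each point outside $B$ to the nearest end cell. Put $\tilde K(x,y)=K(\hat x-\hat y)$, and take the cells so small that
\begin{equation}\label{omega}
\omega=\sup_{x,y\in B}|K(x-y)-\tilde K(x,y)|<\eta\kappa/4 .
\end{equation}
Since $K$ decreases with distance, $K\le\tilde K+\omega$ whenever one argument lies in $B$. Let $\tilde Q$ be $Q$ with the kernel $\tilde K$. If $a,\nu,\lambda$ are supported in $B$, then
\begin{equation}\label{QQ}
|Q(\lambda)-\tilde Q(\lambda)|\le2\omega\|\lambda\|^2 .
\end{equation}
Let $\HH_0\subset\HH$ consist of the functions that are constant on cells and vanish outside $B$. Let $\tilde L$ be defined as $L$ is, with $\tilde Q$ and $\lambda\in\HH_0$.

Errors of the size (\ref{QQ}) can be absorbed by \emph{mixing}. For a path supported in $B$, replace $a$ by $(1-\eta)a$ and $\nu$ by $(1-\eta)\nu+\eta\,1_B\,dx/|B|$. For $\lambda$ supported in $B$, the new quadratic form is at least $(1-\eta)Q(\lambda)+\eta\kappa\|\lambda\|^2$. Parts of $\lambda$ outside $B$ only increase it. Therefore, if for some $\ell(s)\ge0$
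\begin{equation}\label{mix}
4\langle\lambda,\dot a\rangle\le\ell+2Q(\lambda)+2\eta\kappa\|\lambda\|^2
\quad\text{for all $\lambda$ supported in $B$},
\end{equation}
then the mixed path has $L\le\ell$. The same holds for $\tilde Q$, $\HH_0$ and $\tilde L$.

By (\ref{states}), the map $f\mapsto(f_1(E_j)c_j+f_2(E_j)d_j)_j$ is asymptotically isometric on the complexification of $\HH_0$. Orthonormalizing within each cell changes it by $o(1)$ and gives an exact isometry $\iota$ into $\mathbb C^N$. This map commutes with multiplication by functions constant on cells, and
\begin{equation}\label{iota}
\sum_{E_j\in B_m}\overline{(\iota f)_j}\,(\iota f')_j=[\bar f,f'](B_m),\qquad
|(\iota f)_j|^2\le C\|f\|^2p_j .
\end{equation}
Constants $C$ may depend on the cells but not on $N$.

\subsection{Construction of the field}

Let $J<J'<1$. Take a path admissible in (\ref{var}) for $J'$ and a small $\delta$, with $\int L\,ds\le\A(J')+\eta$.

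\emph{Smoothing the path.} Restrict $a$ to $B$, and move the mass of $\nu$ outside $B$ to the nearest endpoint. This does not decrease $Q(\lambda)$ for $\lambda$ supported in $B$. Next project $a$ onto $\HH_0$. For $\lambda\in\HH_0$, this changes neither $\langle\lambda,\dot a\rangle$ nor $\tilde Q(\lambda)$, and it does not increase $[a,a](B_m)$. From now on only the cell masses of $\nu$ matter. After mixing, (\ref{QQ}) and (\ref{mix}) show that $\tilde L$ is at most the original $L$, and
\[
\mu_m:=\nu(B_m)-[a,a](B_m)\ge\eta|B_m|/|B| .
\]
Extend the path by constant admissible values beyond both ends, mollify it in $s$, and rescale the time to $[0,1]$. By convexity, the bound on $\mu_m$ persists and the action increases arbitrarily little. We obtain a smooth path with $\int\tilde L\,ds\le\A(J')+2\eta$. Its endpoint conditions are perturbed arbitrarily little if $B$ is large and $\eta$ small.

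Write $\tilde Q(\lambda)=\langle\lambda,G\lambda\rangle$ on $\HH_0$, where
\[
G\lambda=(\tilde K\nu)\,\lambda-(\tilde K[a,\lambda])\,a,\qquad
(\tilde K\sigma)(x)=\int\tilde K(x,y)\,\sigma(dy).
\]
As in (\ref{sand}), $G\ge\eta\kappa$. Thus $\lambda(s)=G^{-1}\dot a$ is smooth, and $\tilde L=2\tilde Q(\lambda)$.

\emph{Choosing the reservoir.} Fix a large integer $r$ and a large number $M$. Choose $n_0$ disjoint candidate sets, each containing $r$ levels from every cell. Call a candidate strong if $|g_{jk}|^2\ge M$ for all its distinct members $j,k$. These events are independent and have the same positive probability, which does not depend on $N$. For a large fixed $n_0$, a strong candidate $S$ therefore exists with probability at least $1-\eta$.

We condition on the elements of $g$ inside the candidates. All other elements keep their distribution. Before defining $\iota$, we delete the components of $c$ and $d$ on the candidates, which changes these vectors by $o(1)$. Put
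\[
b_j=\sqrt{\mu_m/r}\quad(j\in S,\ E_j\in B_m),\qquad
\Psi=\iota a+b,\qquad \chi=\iota\lambda,
\]
with $b=0$ off $S$. The trial state $\Psi(s)$ is a unit vector.

\emph{The generator.} Write $\tilde K_{jk}=\tilde K(E_j,E_k)$. Take $X=X^{(1)}+X^{(2)}$, with
\begin{align}
X^{(1)}_{jk}&=\tilde K_{jk}|g_{jk}|^2\,(\chi_j\bar\Psi_k-\Psi_j\bar\chi_k)\qquad(j\ne k),\\
X^{(2)}&=\frac{vb^T-bv^T}{\|b\|^2},\qquad v=\dot b+(\tilde K[a,\lambda])\,b .
\end{align}
Both matrices are anti-Hermitian with zero diagonal. The second is supported on $S\times S$, and the first involves none of the conditioned elements. With $u_{jk}=iX_{jk}/V_{jk}$, the field (\ref{synth}) becomes
\begin{equation}\label{new}
\varepsilon(t)=\frac2T\,{\rm Im}\sum_{j\ne k}A_{jk}\,\bar\chi_jV_{jk}\Psi_k\,e^{iw_{jk}t}
+\frac iT\sum_{\substack{j,k\in S\\ j\ne k}}\frac{X^{(2)}_{jk}}{V_{jk}}\,e^{-iw_{jk}t}.
\end{equation}
Here the slow quantities are evaluated at $s=t/T$, and $A_{jk}=\tilde K_{jk}/K(w_{jk})$. The first term has the form familiar from optimal control theory \cite{ZBR}. By (\ref{omega}), the amplitude factor $A_{jk}$ is within $\eta$ of one in every nonzero term, in contrast to the exponential factor in (\ref{old}).

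\emph{Accuracy.} By (\ref{iota}),
\[
\E X^{(1)}\Psi=\iota G\lambda-(\tilde K[a,\lambda])\,b+o(1)=\iota\dot a+\dot b-v+o(1),
\]
where the error comes from the omitted diagonal. Moreover,
\[
\langle b|v\rangle=-\langle a,G\lambda\rangle+\tilde K(\mu,[a,\lambda])=0 ,
\]
so $X^{(2)}\Psi=v$. The elements in each row of $X^{(1)}$ are independent. Hence
\begin{equation}\label{defect}
\E\|X\Psi-\dot\Psi\|^2\le C\sum_{jk}|\chi_j\bar\Psi_k-\Psi_j\bar\chi_k|^2|\Psi_k|^2+o(1)
\le\frac{4C\|\lambda\|^2}{r}+o(1).
\end{equation}
By unitarity,
\[
\|\phi(1)-\Psi(1)\|\le\|c-\Psi(0)\|+\int_0^1\|X\Psi-\dot\Psi\|\,ds .
\]
We also have $\langle c|\Psi(0)\rangle=\langle\one_c,a(0)\rangle+o(1)$ and $\langle d|\Psi(1)\rangle=\langle\one_d,a(1)\rangle+o(1)$. For small $\delta,\eta$ and large $B,r$, the final overlap therefore exceeds $J$ by a fixed margin, with probability close to one.

\emph{Cost.} The two generators have disjoint supports, so their costs add. The cost rate of $X^{(1)}$ is
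\[
\sum_{j\ne k}A_{jk}\tilde K_{jk}|g_{jk}|^2\,|\chi_j\bar\Psi_k-\Psi_j\bar\chi_k|^2 .
\]
Its mean is at most $(1+\eta)\,2\tilde Q(\lambda)=(1+\eta)\tilde L$. Its variance is at most $C\|\chi\|^2\max_j|\chi_j|^2$, which tends to zero uniformly in $s$. The cost rate of $X^{(2)}$ is at most $2\|v\|^2/(\kappa M\|b\|^2)$. Since $\|v\|$ and $\|b\|$ do not depend on $r$ or $M$, this is below $\eta$ for large $M$.

Finally, $u(s)$ is a combination, with smooth coefficients, of a bounded number of fixed matrices whose Frobenius norms are bounded in probability. Lemma~\ref{rwa}(a) thus applies. Letting $\eta\to0$ and $J'\downarrow J$ proves the upper bound in Theorem~\ref{main}.

\subsection{Optimality of the field}

A competing field may be tailored to $V$. We therefore need an estimate that holds for all states at once.

\begin{lemma}\label{unif}
Uniformly over unit vectors $\phi$ and over $\chi$ in the range of $\iota$, with $z_j=\bar\chi_j\phi_j$,
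\[
\frac12\sum_{j\ne k}|V_{jk}|^2|\bar\chi_j\phi_k-\bar\phi_j\chi_k|^2
\le\sum_{jk}\tilde K_{jk}\big(|\chi_j|^2|\phi_k|^2-{\rm Re}\,z_jz_k\big)+(2\omega+o(1))\|\chi\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Xi_{jk}=|V_{jk}|^2-K(w_{jk})$ for $j\ne k$, and $\Xi_{jj}=0$. With $K(w_{jk})$ in place of $|V_{jk}|^2$, the inequality follows from $K\le\tilde K+\omega$ by expanding the square. It remains to bound $\sum\Xi_{jk}(|\chi_j|^2|\phi_k|^2-{\rm Re}\,z_jz_k)$.

The sequence $|\chi_j|^2$ is a combination, with coefficients $O(\|\chi\|^2)$, of finitely many fixed real sequences $q_j$ with $|q_j|\le p_j$. Bernstein's inequality for subexponential variables \cite{Ver} gives, for $0<t\le1$ and some $c_0>0$,
\[
\mathbb P\Big(\max_k\Big|\sum_j\Xi_{jk}q_j\Big|>t\Big)\le2N\exp\big(-c_0t^2/\max_jp_j\big)\to0 .
\]
This bounds the first part.

By (\ref{iota}), the second part is at most $C\|Z\|\,\|\chi\|^2$, where $Z_{jk}=\sqrt{p_jp_k}\,\Xi_{jk}$. This symmetric matrix has independent centered entries above a zero diagonal. Consequently
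\[
\E\,{\rm Tr}\,Z^4\le2\sum_{jkl}\E Z_{jk}^2Z_{jl}^2\le C\sum_jp_j^2\to0 .\qedhere
\]
\end{proof}

Consider a field of cost at most $C_0=\A(J)+1$ that reaches the overlap $J$. Lemma~\ref{rwa}(b) gives a solution of (\ref{red}) with $|\langle e^{i\vartheta D}d|\phi(1)\rangle|\ge J-o(1)$. Since $\E\|Dd\|^2\le2$, we may restrict $\vartheta$ to a fixed finite set, at an arbitrarily small loss of overlap and probability.

For each fixed $\vartheta$, the pair $c,\ e^{i\vartheta D}d$ still satisfies (\ref{states}). Indeed, the last sum there has mean tending to zero and variance at most $\max_jp_j$. This pair is independent of the off-diagonal elements, which are the only ones used below. It therefore suffices to treat $\vartheta=0$.

We turn $\phi(s)$ into a path. Let $\tilde a=\iota^\dagger\phi$, and let $a=|\tilde a|$ componentwise. Passing to moduli is analogous to the reduction to real amplitudes in \cite{BC}. Put
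\[
n_m=\sum_{j:\,\hat E_j=x_m}|\phi_j|^2,\qquad
\nu=[a,a]+\sum_m\big(n_m-[a,a](B_m)\big)\delta_{x_m}.
\]
The added weights are nonnegative by Bessel's inequality, and $\nu$ has mass one.

For $\lambda\in\HH_0$, take $\chi=\iota(\lambda\tilde a/|\tilde a|)$. The phase is arbitrary at zeros of $\tilde a$, where the derivative of that component vanishes for almost every $s$. Then $\sum_{E_j\in B_m}z_j=[a,\lambda](B_m)$, so the sum on the right in Lemma~\ref{unif} is exactly $\tilde Q(\lambda)$. Since $X$ is anti-Hermitian,
\[
\langle\lambda,\dot a\rangle={\rm Re}\langle\chi|X\phi\rangle
=\frac12\sum_{j\ne k}X_{jk}(\bar\chi_j\phi_k-\bar\phi_j\chi_k).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{unif} give
\begin{equation}\label{key}
4\langle\lambda,\dot a\rangle\le\|u\|_F^2+2\tilde Q(\lambda)+2(2\omega+o(1))\|\lambda\|^2 .
\end{equation}
This extends to every $\lambda$ supported in $B$, because projection onto $\HH_0$ leaves the left side unchanged and does not increase the right side. By (\ref{omega})--(\ref{mix}), the mixed path has $L\le\|u\|_F^2$ with probability tending to one.

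Before mixing, $a(0)=(1_B,0)+o(1)$ and
\[
\langle\one_d,a(1)\rangle\ge|\langle d|\phi(1)\rangle|-\sqrt{1-\rho_d(B)}-o(1).
\]
Given $\delta>0$ and $J'<J$, the mixed path is thus admissible in (\ref{var}) for $\delta$ and $J'$, provided that $B$ is large and $\eta$ small. Its action exceeds the cost of the field by at most $o(1)$. Letting $\delta\to0$ and $J'\uparrow J$ completes the proof of Theorem~\ref{main}.

\section{Analytic Evaluation}

\subsection{Absence of a threshold}

For a density $\rho$, define
\[
\Gamma(\rho)=\inf_\sigma\int\frac{\rho(x)\,dx}{(K*\sigma)(x)},
\]
where $\sigma$ runs over probability measures on $I$. Write $\Gamma_c=\Gamma(\rho_c)$ and $\Gamma_d=\Gamma(\rho_d)$.

\begin{theorem}\label{nothr}
For every $\Delta_0>0$,
\begin{equation}\label{two}
2(\Gamma_c+\Gamma_d)\le\A(1)\le\frac{\pi^2}{2}\big(\sqrt{\Gamma_c}+\sqrt{\Gamma_d}\big)^2 .
\end{equation}
The value $\Gamma(\rho)$ is finite if and only if $\sum_{n\in\mathbb Z}\rho([n,n+1))^{1/2}<\infty$, a condition that does not involve $\Delta_0$. For a Gaussian envelope of width $\Delta$ on the whole line,
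\begin{equation}\label{Gam}
\Gamma=\begin{cases}2\Delta/\Delta_0,&\Delta_0\le\sqrt2\,\Delta,\\[2pt]
\Delta_0/\sqrt{\Delta_0^2-\Delta^2},&\Delta_0>\sqrt2\,\Delta .\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Take $a=(\cos\theta,0)$ and $\mu=\sigma\sin^2\theta$ for $0\le\theta\le\pi/2$, with $\sigma$ nearly optimal for $\Gamma_c$. By (\ref{sand}), the length $\int\sqrt L\,ds$ of this stage is at most $\pi\sqrt{\Gamma_c/2}$, up to an arbitrarily small error. Fill $d$ by the reverse process. At constant speed the action is the squared length, which gives the upper bound.

For the lower bound, use a time-independent $\lambda$ and put $\bar\nu=\int_0^1\nu_s\,ds$. By (\ref{sand}),
\[
\int_0^1L\,ds\ge4\langle\lambda,a(1)-a(0)\rangle-2K(\bar\nu,[\lambda,\lambda]).
\]
Along minimizing paths with $\delta\to0$ and $J\to1$, we have $a(1)-a(0)\to\one_d-\one_c$. A subsequence of $\bar\nu$ converges vaguely to a measure $\sigma$ of mass at most one, and then $K*\bar\nu\to K*\sigma$ pointwise. Passing to the limit and maximizing over $\lambda$ gives $\A(1)\ge2\int(\rho_c+\rho_d)/(K*\sigma)\,dx$, as required.

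If the series converges, place a mass proportional to $\rho([n,n+1))^{1/2}$ in each unit interval to see that $\Gamma<\infty$. The converse follows from the Cauchy--Schwarz inequality, because $\sum_n\sup_{[n,n+1)}K*\sigma$ is bounded uniformly in $\sigma$.

For a Gaussian centered at zero, the same inequality gives
\[
\Gamma\ge\Big(\int\sqrt\rho\Big)^2\Big/\int K=2\Delta/\Delta_0 .
\]
Equality holds when $K*\sigma\propto\sqrt\rho$. A Gaussian or point mass $\sigma$ achieves this if $\Delta_0\le\sqrt2\Delta$. If $\Delta_0>\sqrt2\Delta$, then $\rho/K^2$ is a centered Gaussian, so $K*(\rho/K^2)$ is largest at zero, where it equals $\int\rho/K$. Integrating $1/(K*\sigma)\ge2/K-(K*\sigma)/K^2$ against $\rho$ shows that $\sigma=\delta_0$ is optimal.
\end{proof}

In particular, for the envelopes (\ref{gauss}) and $\Delta_0\le\sqrt2\min(\Delta_c,\Delta_d)$,
\begin{equation}\label{law}
4\,\frac{\Delta_c+\Delta_d}{\Delta_0}\le\A(1)\le2\pi^2\,\frac{\Delta_c+\Delta_d}{\Delta_0}
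\qquad\text{for all }E_c,E_d .
\end{equation}
The field (\ref{old}) has infinite mean cost throughout this range. Where (\ref{oldcost}) is finite, it grows without limit as the states move apart, whereas the bounds (\ref{two}) do not change.

\subsection{The narrow-band limit}

Let $I=\mathbb R$, and let $\rho_c,\rho_d$ be bounded and unimodal with integrable square roots. Put $k_0=\int K=\sqrt\pi\,\Delta_0$. For a density $\rho$ of mass at most one, define
\begin{equation}
\Lambda(\rho)=\int_0^{\sup\sqrt\rho}\frac{|\{x:\sqrt{\rho(x)}>h\}|}{\sqrt{1-\int\min(\rho,h^2)\,dx}}\,dh .
\end{equation}

\begin{theorem}\label{narrow}
For disjoint intervals $U,U'$, either of which may be empty,
\[
2\big[\Lambda(\rho_c1_U)+\Lambda(\rho_d1_{U'})\big]^2
\le\liminf_{\Delta_0\to0}k_0\A(1)\le\limsup_{\Delta_0\to0}k_0\A(1)
\le2\big[\Lambda(\rho_c)+\Lambda(\rho_d)\big]^2 .
\]
If the envelopes have disjoint supports, then
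\begin{equation}\label{sharp}
\A(1)\sim\frac{2\,[\Lambda(\rho_c)+\Lambda(\rho_d)]^2}{\sqrt\pi\,\Delta_0}\qquad(\Delta_0\to0).
\end{equation}
\end{theorem}

\begin{proof}
Write $\alpha=a_1\sqrt{\rho_c}$ and $\beta=a_2\sqrt{\rho_d}$. In this proof, $o(1)$ refers to $\Delta_0\to0$.

\emph{Upper bound.} Suppose that only $\alpha$ varies and that $f=-\dot\alpha\ge0$ is unimodal. Choose $\mu$ proportional to $f_\tau(x)=\sup_{|y-x|\le\tau}f(y)$, with $\tau\to0$ and $\tau/\Delta_0\to\infty$. We have $\int f_\tau=\int f+2\tau\sup f$ and $K*f_\tau\ge k_0\,{\rm erf}(\tau/\Delta_0)f$. By (\ref{sand}),
\[
\sqrt{k_0L/2}\le(1+o(1))\,\frac{\int f+2\tau\sup f}{\sqrt{1-\|a\|^2}} .
\]
First take $\alpha=\cos\theta\sqrt{\rho_c}$ for $0\le\theta\le\theta_0$. Then take $\alpha=\cos\theta_0\min(\sqrt{\rho_c},h)$ and lower $h$ to zero. During the second stage,
\[
1-\|a\|^2\ge\max\Big\{\sin^2\theta_0,\ 1-\int\min(\rho_c,h^2)\Big\}.
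\]
The integral of $\sqrt{k_0L/2}$ over both stages is therefore at most $\theta_0\int\sqrt{\rho_c}+\Lambda(\rho_c)+o(1)$. Fill $d$ by the reverse process, pass to constant speed, and let $\theta_0\to0$ after $\Delta_0\to0$.

\emph{Lower bound.} Fix finitely many disjoint bounded intervals, each contained in $U\cap\{\rho_c>0\}$ or in $U'\cap\{\rho_d>0\}$. Let $y=\alpha$ on those in $U$, $y=\beta$ on those in $U'$, and $y=0$ elsewhere. Let $\bar y$ be the average of $y$ on each interval, and put $\zeta={\rm sign}\,\dot{\bar y}$. Take $\lambda=(\zeta1_U/\sqrt{\rho_c},\ \zeta1_{U'}/\sqrt{\rho_d})$. Then $\langle\lambda,\dot a\rangle=\|\dot{\bar y}\|_1$ and
\[
Q(\lambda)=K(\nu-y^2dx,\zeta^2dx)+R(y),
\]
where
\[
R(y)=\frac12\iint K(x-x')\,\big[\zeta(x)y(x')-\zeta(x')y(x)\big]^2dx\,dx'.
\]
The first term is at most $k_0(1-\|y\|_2^2)$. The function $\sqrt R$ is a seminorm, and $R(f)\le k_0\|f\|_2^2$ by positive definiteness. Also $R(\bar y)=O(\Delta_0^2)$ uniformly, since only pairs $x,x'$ in different intervals contribute. Splitting $y=\bar y+(y-\bar y)$ gives
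\[
Q(\lambda)\le k_0\big(1+\epsilon-\|\bar y\|_2^2\big),
\]
with $\epsilon=o(1)$ positive and independent of the path. Since $L\ge2\langle\lambda,\dot a\rangle^2/Q(\lambda)$,
\begin{equation}\label{speed}
\sqrt{k_0L/2}\ge\frac{\|\dot{\bar y}\|_1}{\sqrt{1+\epsilon-\|\bar y\|_2^2}} .
\end{equation}

On the intervals in $U$, let $q$ be the average of $\sqrt{\rho_c}$, and clip $\bar y$ to the range $[0,q]$. As $\delta\to0$ and $J\to1$, the integral of the clipped function runs from $\int q$ to $0$. Among functions between $0$ and $q$ with a given integral, $\min(q,h)$ has the smallest $L^2$ norm. The part of the numerator of (\ref{speed}) that comes from $U$ therefore contributes, after integration over $s$, at least
\[
\int_0^{\max q}\frac{|\{q>h\}|\,dh}{\sqrt{1+\epsilon-\int\min(q,h)^2}} .
\]
The part from $U'$ is bounded in the same way, and the two contributions add. Now use $\int L\,ds\ge(\int\sqrt L\,ds)^2$ and let $\Delta_0\to0$. Finally, refine and enlarge the family of intervals so that $q\to\sqrt{\rho_c}\,1_U$ in $L^2$, and likewise for $d$. Fatou's lemma gives the claim.
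\end{proof}

The optimal process for separated states thus lowers the peak of the initial amplitude first, and builds the peak of the target last. For disjoint flat envelopes of lengths $\ell_c$ and $\ell_d$, Eq.~(\ref{sharp}) reads
\[
\A(1)\sim\frac{\pi^{3/2}}{2\Delta_0}\big(\sqrt{\ell_c}+\sqrt{\ell_d}\big)^2 .
\]
For a Gaussian envelope of width $\Delta$,
\[
\Lambda=\frac{2\sqrt\Delta}{\pi^{1/4}}\int_0^\infty\frac{x^2e^{-x^2/2}\,dx}{\sqrt{{\rm erf}\,x-2\pi^{-1/2}xe^{-x^2}}} .
\]
Cutting the line midway between $E_c$ and $E_d$ shows that the two bounds of Theorem~\ref{narrow} merge as $|E_c-E_d|\to\infty$. For arbitrary overlap, the choices $U=\mathbb R$ and $U'=\mathbb R$ determine the constant within a factor of four.

\subsection{Control without large matrix elements}

The bounds (\ref{law}) are independent of the separation because the reservoir can be moved along unusually large elements. We now show that the removal of the threshold does not depend on such elements, although the power of $\Delta_0$ does.

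\begin{theorem}\label{ladder}
Let the $g_{jk}$, $j<k$, be independent and identically distributed with $\E|g_{jk}|^2=1$ and a finite fourth moment, and let the diagonal elements have bounded second moments. Let $\rho_c,\rho_d$ be supported in an interval of length $\ell$, with means $\bar E_c,\bar E_d$. Put $n=\lceil\ell/\Delta_0\rceil$ and $g_{\max}=\max_{j\ne k}|g_{jk}|$. Then, for $0<J<1$,
\[
\frac{e\,\big(|\bar E_c-\bar E_d|-\ell\sqrt{1-J^2}\big)_+^2}{g_{\max}^2\,\Delta_0^2}-o(1)
\le\A_N(J)\le8\pi^2e^4n^2+o(1).
\]
The upper bound is achieved by at most $4n$ Rabi pulses of the type (\ref{old}).
\end{theorem}

\begin{proof}
Divide the interval into $n$ equal cells, and let $c^m,d^m$ be the restrictions of $c,d$ to cell $m$. Discard the restrictions whose limiting norm is zero, and the components outside the interval. In each cell choose a unit vector $\xi^m$ orthogonal to $c^m$ and $d^m$, with $\max_j|\xi_j^m|\to0$. To obtain it, group the levels in triples, choose a unit vector orthogonal to both states in each triple, and superpose these with equal weights.

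For orthonormal $f,f'$ supported in the same or adjacent cells, consider the pulse
\[
X_{jk}=\dot\theta\,|g_{jk}|^2\,(f'_j\bar f_k-f_j\bar f'_k)\qquad(j\ne k).
\]
Apart from the omitted diagonal, its mean generates a rotation from $f$ to $f'$. For $m=1,\dots,n$, rotate the amplitude on $\xi^{m-1}$ into $\xi^m$ if $m>1$, and then rotate $c^m$ into $\xi^m$. Sweep back from $m=n$ to $1$ in the same way, depositing $d^m$ from $\xi^m$. This takes at most $4n$ rotations, each through at most $\pi/2$. With equal durations, $|\dot\theta|\le2\pi n$.

The ideal state $\Psi$ satisfies $\max_k|\Psi_k|\to0$ throughout. As in (\ref{defect}), the mean square defect is at most $C\max_k|\Psi_k|^2\to0$. Since $K\ge e^{-4}$ between adjacent cells, the cost rate has mean at most $2e^4\dot\theta^2$, and its variance tends to zero. Lemma~\ref{rwa}(a) gives the upper bound.

For the lower bound, apply Lemma~\ref{rwa}(b). Let $F(x)$ be $x$ clipped to the interval. Since $x^2K(x)\le\Delta_0^2/e$,
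\[
\Big|\frac{d}{ds}\sum_jF(E_j)|\phi_j|^2\Big|
=\Big|\sum_{j\ne k}\big(F(E_j)-F(E_k)\big)\bar\phi_jX_{jk}\phi_k\Big|
\le\frac{g_{\max}\Delta_0}{\sqrt e}\,\|u\|_F .
\]
The final energy distribution is within $\sqrt{1-J^2}+o(1)$ of that of $d$ in total variation. The sum on the left must therefore change by at least $|\bar E_c-\bar E_d|-\ell\sqrt{1-J^2}-o(1)$. Integration over $s$ and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

For bounded elements, distinct mean energies and $J$ close to one, the least cost is therefore of order $\Delta_0^{-2}$. For Gaussian elements, $g_{\max}^2$ is of order $\log N$. The limit in Theorem~\ref{main} can then be reached, for $J$ close to one, only when $\log N$ is at least of order $(\bar E_c-\bar E_d)^2/(\Delta_0^2\A(J))$. The pulse sequence of Theorem~\ref{ladder} needs no large elements and is not subject to this restriction.

\section{Conclusion}

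We obtained the least fluence for controlling a Gaussian BRM system in the limit of many levels and long times. At every band width and every prescribed overlap, it is the value of the convex problem (\ref{var}) divided by $T$, and it is approached by the field (\ref{new}). The threshold found in \cite{TF2,TF3} is a property of the direct Rabi rotation. With energy-dependent amplitudes and a reservoir, the cost grows only as $1/\Delta_0$ and stays bounded as the two states move apart. For bounded matrix elements and different mean energies, the growth is $1/\Delta_0^2$ instead. We have not optimized the control time, and the sharp narrow-band constant for overlapping envelopes remains to be found. It would also be useful to describe the crossover between the two laws at finite $\log N$.

\appendix
\section{Proof of Lemma~\ref{rwa}}

The only property of $V$ that we use is $\|V\|_F\le2N$, which holds with probability tending to one.

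(a) This is the usual averaging argument \cite{Cham,BFGY}. Every term of $-i\varepsilon(t)V(t)-T^{-1}X(t/T)$ oscillates with a frequency of modulus at least $\gamma$. Let $R(t)$ be the integral of this matrix from $0$ to $t$. Since $\sum|u_{jk}|\le N\|u\|_F$, and likewise for $\dot u$, integration by parts gives
\[
|R_{lm}|\le C|V_{lm}|\frac{N}{\gamma T},\qquad\text{so that}\qquad \|R\|\le\frac{CN^2}{\gamma T}.
\]
In the same way, $T\int\varepsilon^2dt=\int\|u\|_F^2ds+O(N^2/\gamma T)$. In particular, $\int|\varepsilon|dt$ is bounded.

Let $U_1,U_2$ be the exact and reduced propagators. Then $\frac{d}{dt}(U_2^\dagger U_1)=U_2^\dagger\dot RU_1$, and a second integration by parts yields
\[
\|U_1(T)-U_2(T)\|\le\sup_t\|R\|\Big(1+\|V\|\int_0^T|\varepsilon|\,dt+\int_0^1\|X\|\,ds\Big)=O\Big(\frac{N^3}{\gamma T}\Big).
\]

(b) Divide $[0,T]$ into $n=N^3$ equal windows $W$. For $sT\in W$, put
\[
\tilde u_{jk}(s)=n\int_W\varepsilon(t)e^{iw_{jk}t}dt .
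\]
The diagonal entries have a common real value $u_0(s)$. The propagator over $W$ and the matrix $\exp(-i\int_W\varepsilon V(t)dt)$ agree to first order. By unitarity, they differ by at most $(\|V\|\int_W|\varepsilon|dt)^2$. The sum of these errors is at most $\|V\|^2C_0/n=O(1/N)$.

The Montgomery--Vaughan inequality \cite{MV} states that, for real frequencies $w$ separated by $\gamma$,
\[
\int_W\Big|\sum_wx_we^{iwt}\Big|^2dt\le\Big(|W|+\frac{2\pi}{\gamma}\Big)\sum_w|x_w|^2 .
\]
Its dual form, summed over the windows, gives
\[
\int_0^1\sum_{j\ne k}|\tilde u_{jk}|^2ds\le\Big(T+\frac{2\pi n}{\gamma}\Big)\int_0^T\varepsilon^2dt=(1+o(1))\,T\int_0^T\varepsilon^2dt .
\]
Finally, multiply the state by $e^{i\vartheta(s)D}$, where $\vartheta(s)=\int_0^su_0$. This removes the diagonal of the generator and changes only the phases of the $\tilde u_{jk}$. We obtain (\ref{red}), and $|\vartheta(1)|=|\int_0^T\varepsilon\,dt|\le\sqrt{C_0}$. \hfill$\square$

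\end{document}
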